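# Identification with nonignorable missing outcomes when one interaction is absent from the response mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the probability of response depends on the missing outcome, identification is usually obtained from an instrumental variable or from parametric assumptions. We show that it is enough for the response mechanism to omit one term, the interaction among all the continuous covariates. Every covariate may affect response, and may interact with the outcome, through arbitrary functions. For any link and any hierarchical response model with finitely many outcome terms, this omission is necessary for identification, and it is sufficient for almost every distribution of the respondents' outcome. Sufficiency persists when the link and the dependence on the outcome are unknown smooth functions. For a logistic link and a categorical outcome, we give an explicit necessary and sufficient condition on the respondents' generalised linear model. For categorical covariates, we determine when counting parameters guarantees identification. Finally, we construct a root-$n$ estimator of the mean that needs no outcome model, and a confidence set that remains valid when identification fails.

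## 1 Introduction

Nonresponse is nonignorable when the chance of observing an outcome depends on its value. The observed data then do not determine even the mean of the outcome, and every analysis rests on some restriction. How weak that restriction can be is a basic question in missing data analysis.

The standard restriction is an instrumental, or shadow, variable: a covariate that predicts the outcome but is excluded from the response mechanism (D'Haultfœuille, 2010; Wang et al., 2014). Together with a completeness condition, it yields nonparametric identification (Miao et al., 2015; see also Li, Miao and Tchetgen Tchetgen, 2023), and current methods continue to rely on it (Lee et al., 2026). However, such a variable is often unavailable (Bücker, 2026). Sun et al. (2018) instead use a variable that affects response but not the outcome.

Results without instruments are parametric in the outcome model or in the response model. Miao et al. (2016) and Cui et al. (2017) specify the distribution of the complete data. Others describe only the respondents' distribution, which can be checked against the data (Riddles et al., 2016; Morikawa and Kim, 2021; Li, Qin and Liu, 2023). Our starting point is Beppu et al. (2022), who combine a generalised linear model for respondents with the mechanism
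$$\operatorname{logit}P(\delta=1\mid x,y)=h(x;\alpha)+\beta y .$$
They find that identification follows when the outcome model is suitably more complex than $h$. Their argument needs a parametric $h$, the logistic link and an effect of $y$ that does not vary with $x$, and they point to the last two as limitations. Beppu and Morikawa (2023) describe identification for general response mechanisms and respondents' distributions as an open question.

This study answers that question, in the almost-everywhere sense, for hierarchical response models. The dividing line is a single term. Write $x_{-j}$ for the covariate vector without its $j$th coordinate. The largest model that omits the interaction among all $d$ covariates is
$$P(\delta=1\mid x,y)=F\{g_1(x_{-1},y)+\dots+g_d(x_{-d},y)\}. \tag{1}$$
An instrument corresponds to keeping only one summand. Model (1) keeps all of them, so no covariate has to be excluded. We prove the following.

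- For any link and finitely many outcome terms, (1) is identified for almost every respondents' distribution. A hierarchical model containing the omitted interaction is never identified (Theorem 1).
- Identification persists with an unknown link and unknown smooth dependence on $y$ (Theorem 2).
- For a logistic link and a categorical outcome, (1) is identified exactly when every log odds among respondents contains the omitted interaction (Theorem 3).
- With categorical covariates, having fewer parameters than cells gives global identification almost everywhere, whereas having equally many gives only local identification in general (Theorem 4).
- Under smoothness and a rank condition that holds almost everywhere, the mean is estimable at the parametric rate (Theorem 5).

Several ideas have precedents. Excluded interactions and nonlinearities serve as instruments in econometrics (Escanciano et al., 2016; Bruneel-Zupanc and Beyhum, 2024). Generic completeness is studied by Chen et al. (2014) and Andrews (2017), and generic identification by dimension counting by Sontag (2002). Comparing a function of $d$ variables with combinations of functions of fewer variables goes back to Hilbert's thirteenth problem (Vitushkin, 2004). The difficulty here is that the unknown functions are merely measurable in $x$ and enter nonlinearly, while we require global uniqueness.

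Section 2 gives the identification results, Section 3 treats estimation, and Section 4 discusses limitations. All proofs are in the Supplementary Material.

## 2 Identification condition

### 2.1 Basic setup

Let $x=(x_1,\dots,x_d)$, $d\ge2$, be fully observed, and let the real outcome $y$ be observed when $\delta=1$. Except in Section 2.5, $x$ has a positive density on $[0,1]^d$. Further discrete covariates can be handled by conditioning on them. All functions are Borel measurable, and $[d]=\{1,\dots,d\}$.

Let $\pi(x,y)=P(\delta=1\mid x,y)\in(0,1)$, and let $p(y\mid x)$ be the respondents' density with respect to a measure $\nu$. By Bayes' theorem,
$$\frac1{P(\delta=1\mid x)}=\int\frac{p(y\mid x)}{\pi(x,y)}\,d\nu(y),\qquad f(y\mid x)=P(\delta=1\mid x)\frac{p(y\mid x)}{\pi(x,y)} .$$
Conversely, any pair $(p,\pi)$ for which the integral is finite defines a conditional law of $(y,\delta)$ given $x$. Two such mechanisms therefore give the same observed law if and only if
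$$\int\Big\{\frac1{\pi(x,y)}-\frac1{\tilde\pi(x,y)}\Big\}p(y\mid x)\,d\nu(y)=0\quad\text{for almost every }x. \tag{2}$$
We say that $p$ *identifies* a class of mechanisms if, within the class, (2) implies $\pi=\tilde\pi$ almost surely. The joint law of $(x,y,\delta)$ is then determined by the observed law. This definition places no restriction on the outcome distribution of a competing model, so all our conditions on $p$ concern observed data only.

To give a meaning to "almost every respondents' distribution", we fix a conditional density $p_0$ and consider
$$p_\theta(y\mid x)\propto e^{\theta(x)y}\,p_0(y\mid x). \tag{3}$$
If $p_0$ does not depend on $x$, this is a generalised linear model with natural parameter $\theta(x)$. In general $p_0$ is arbitrary, and may be a mixture. A heavy-tailed outcome can first be mapped monotonically to a bounded one.

### 2.2 Response models with a known link

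For a nonempty family $\mathcal A$ of subsets of $[d]$, closed under taking subsets, let $L(\mathcal A)$ be the space of sums $\sum_{S\in\mathcal A}f_S(x_S)$ with arbitrary functions $f_S$. Write $L_0$ for this space when $\mathcal A$ consists of all proper subsets. A *hierarchical response model* is
$$\pi(x,y)=F\{\beta(x)^\top T(y)\},\qquad \beta\in\mathcal L=L(\mathcal A_1)\times\dots\times L(\mathcal A_q), \tag{4}$$
where $T=(T_1,\dots,T_q)^\top$ is known, $T_1=1$, $q\ge2$, and $\mathcal A_l\subset\mathcal A_1$ for all $l$. For a categorical outcome, indicators $T_l$ allow any dependence on $y$. For a continuous outcome, $T$ may be any polynomial or spline basis.

Put $w(y;b)=1/F\{b^\top T(y)\}$ and let $\nabla w$ be its gradient in $b$. We let $\beta(x)$ take values in $B=\mathbb R\times B'$, where $B'$ is open and convex, and $\theta(x)$ in an open interval $\Theta$.

**(C1)** $F$ is a continuously differentiable bijection from $\mathbb R$ to $(0,1)$ with $F'>0$. For every $x$, the functions $T_l$ are linearly independent under $p_0(\cdot\mid x)$, and
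$$\int\sup_{b\in C}\{w(y;b)+|\nabla w(y;b)|\}\,e^{ty}p_0(y\mid x)\,d\nu(y)<\infty$$
for all $t\in\Theta$ and compact $C\subset B$.

The integrability requirement is automatic when $y$ and $T$ are bounded. For normal respondents with variance $\sigma^2$ and $T=(1,y)^\top$, it holds for logistic and robit links with $B'=\mathbb R$, and for the probit link with $B'=(-1/\sigma,1/\sigma)$.

**Theorem 1.** *Assume (C1).*

*(a) Suppose $[d]\notin\mathcal A_1$. Let $\theta_\kappa=\sum_k\kappa_k\eta_k$, where the finitely many functions $\eta_k$ are linearly independent and their span contains all polynomials of degree less than $2qd$ in each variable. Then $p_{\theta_\kappa}$ identifies model (4) for Lebesgue-almost every $\kappa$ such that $\theta_\kappa$ takes values in $\Theta$.*

*(b) Suppose $[d]\in\mathcal A_1$. Then, for every $\theta$, every mechanism in (4) is observationally equivalent to a different mechanism in (4).*

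The exceptional set in (a) does not depend on the true mechanism, and $\beta$ need not be continuous. The reason for the result is visible on a grid with $J$ nodes per axis. There (2) imposes $J^d$ equations, whereas two mechanisms have fewer than $2qdJ^{d-1}$ free values between them.

**Example 1.** For $d=2$, Theorem 1(a) covers
$$\pi(x,y)=F\big[h_1(x_1)+h_2(x_2)+\{b_1(x_1)+b_2(x_2)\}y\big]$$
with four arbitrary functions. Each covariate affects response and modifies the effect of the outcome, so neither is an instrument.

The next example shows that the exceptional set can be nonempty even when $\theta$ contains the omitted interaction.

**Example 2.** Let respondents follow $N(\mu(x),1)$ with $\mu(x)=(1+x_1)(1+x_2)$, and put $u(x)=(1+x_2)^{-1}-(1+x_1)^{-1}$. Since $u\mu=x_1-x_2$, both mechanisms $\operatorname{logit}\pi=\pm u(x)\{y-\mu(x)\}$ have the form in Example 1. By symmetry of the normal distribution, they satisfy (2).

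### 2.3 Response models with an unknown link

We now drop both the known link and the basis $T$. Let $y\in[0,1]$ and let $r\ge1$ be an integer. Let $\mathcal P_r$ be the class of all mechanisms (1) in which $F:\mathbb R\to(0,1)$ is any $C^r$ function and each $g_j(x_{-j},\cdot)$ belongs to $C^r[0,1]$. No smoothness in $x$ is required.

In place of a random polynomial we use a random series. Let $\phi\in C^\infty(\mathbb R^d)$ be positive on $(0,1)^d$ and zero elsewhere, and set
$$\theta(x)=\sum_{m\ge1}2^{-ms}\sum_{i\in\{0,\dots,2^m-1\}^d}\xi_{mi}\,\phi(2^mx-i), \tag{5}$$
where the $\xi_{mi}$ are independent and uniform on $[-1,1]$. The function $\theta$ is Hölder smooth of every order below $s$.

**Theorem 2.** *Let $0<s<r$. For every $p_0$, with probability one, $p_\theta$ identifies $\mathcal P_r$.*

Since $\phi$ may be scaled at will, every respondents' distribution has arbitrarily small smooth perturbations that identify $\mathcal P_r$. The missing interaction remains essential. If an arbitrary term $h(x)$ is added inside $F$, the argument for Theorem 1(b) shows that no respondents' distribution identifies the enlarged class.

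### 2.4 Generalised linear outcome models

For the logistic link, the exceptional set can be described exactly. Write $\mathcal D=\partial^d/\partial x_1\cdots\partial x_d$. We call a real function *entire* if it extends holomorphically to $\mathbb C^d$. Polynomials, finite Fourier series and sums of Gaussian kernels are examples.

**Theorem 3.** *Let $y\in\{0,\dots,K\}$, $K\ge1$, and $p(y\mid x)\propto\exp\{\theta_y(x)\}$ with entire $\theta_y$. Let $F$ be logistic. Then $p$ identifies the class of all mechanisms (1) if and only if*
$$\mathcal D(\theta_y-\theta_{y'})\not\equiv0\qquad\text{for all }y\ne y'. \tag{6}$$
*Condition (6) is also sufficient for robit links with even degrees of freedom.*

**Example 3.** Let $y$ be binary with
$$\operatorname{logit}P(y=1\mid x,\delta=1)=\kappa_0+\kappa_1x_1+\kappa_2x_2+\kappa_3x_1x_2 .$$
The logistic version of Example 1 is identified if and only if $\kappa_3\neq0$. Identification of a model with four unknown functions is thus checked by testing one coefficient among respondents.

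**Corollary 1.** *Suppose the respondents' outcome is Poisson, gamma with constant shape, or normal with constant variance, with mean $e^{\theta(x)}$ and $\theta$ entire. If $\mathcal D\theta\not\equiv0$, then $p$ identifies the class $\operatorname{logit}\pi=h(x)+b(x)y$ with $h,b\in L_0$.*

Corollary 1 of Beppu et al. (2022) requires, for normal respondents, a term in the outcome model that is absent from a parametric $h$. Theorem 3 and Corollary 1 show that, for the outcome models above, one such term identifies a nonparametric mechanism that is not additive in $x$ and $y$.

### 2.5 Categorical covariates

Let $x_j$ have $k_j$ levels, and let all $N=\prod_jk_j$ cells have positive probability. Model (4) then has
$$\dim\mathcal L=\sum_{l=1}^q\sum_{S\in\mathcal A_l}\prod_{j\in S}(k_j-1)$$
parameters. Comparing this number with $N$ is the customary check of identifiability (Baker and Laird, 1988; Beppu et al., 2022), although it is known to give no guarantee (Glonek, 1999). The next theorem states what the comparison does imply.

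**Theorem 4.** *Assume (C1), and let $\beta_0$ denote the true parameter in (4).*

*(a) If $\dim\mathcal L<N$, then for every $\beta_0$ and almost every $\theta\in\Theta^N$, no other parameter is observationally equivalent to $\beta_0$.*

*(b) If $\dim\mathcal L=N$, then for every $\beta_0$ and almost every $\theta$, $\beta_0$ is locally identified.*

*(c) If $\dim\mathcal L>N$, then for every $\theta$, local identification fails on an open dense set of parameters.*

Part (b) cannot be strengthened to global identification.

**Example 4.** Let $x_1,x_2,y$ be binary and $\operatorname{logit}\pi=h_1(x_1)+h_2(x_2)+by$, so that $\dim\mathcal L=N=4$. Let $P(y=1\mid x,\delta=1)$ equal $0.2$ and $0.7$ on the diagonal cells and $0.4$ off the diagonal. With $v=e^{-b}-1$, the observed nonresponse odds constrain $b$ only through their cross ratio
$$(1+0.2v)(1+0.7v)/(1+0.4v)^2 .$$
This equals one at $v=0$ and at $v=5$. Both roots are simple, so two solutions persist on an open set of distributions.

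## 3 Estimation

### 3.1 Rank condition

We return to continuous covariates and model (4) with $[d]\notin\mathcal A_1$. The target is $\mu_0=E(y)$. Let $\|\cdot\|_\alpha$ denote the Hölder norm of order $\alpha$ on the cube, and let $\|\cdot\|_{L^2}$ denote the Lebesgue $L^2$ norm. Fix $d/2<\gamma<\alpha$ and $M>0$, and put $\mathcal B=\{\beta\in\mathcal L:\|\beta\|_\alpha\le M\}$.

Throughout this section, (C1) holds with $B=\mathbb R^q$, $F$ is infinitely differentiable, $y$ and $T$ are bounded, and $\beta_0\in\mathcal B$. Let $g(x,y)$ be the joint density of $(x,y)$ on the event $\delta=1$, and define
$$a(x)=\int\nabla w\{y;\beta_0(x)\}\,g(x,y)\,d\nu(y).$$
A *grid* is a product of $d$ subsets of $[0,1]$ of the same finite size. We use two further conditions.

**(C2)** $\int\|g(\cdot,y)\|_\alpha\,d\nu(y)<\infty$.

**(C3)** Every $x\in[0,1]^d$ belongs to a grid $G$ with the following property: if $u\in\mathcal L$ and $a^\top u=0$ on $G$, then $u=0$ on $G$.

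Condition (C3) asks certain finite matrices to have full column rank. It holds for almost every respondents' distribution.

**Proposition 1.** *In the setting of Theorem 1(a), suppose that the $\eta_k$ are Lipschitz and that $x\mapsto p_0(\cdot\mid x)$ is Lipschitz into $L^1(\nu)$. Then, for every $\beta_0\in\mathcal B$, (C3) holds for almost every admissible $\kappa$.*

### 3.2 Estimator and confidence set

Let $\mathbb P_n$ be the empirical mean over $n$ independent observations. Define
$$R_\beta=\delta\,w\{y;\beta(x)\}-1,\qquad W_\beta=\delta\,y\,w\{y;\beta(x)\},\qquad S_n(\beta)=\sup_{\|f\|_\gamma\le1}|\mathbb P_nf(x)R_\beta| .$$
Let $\hat\beta$ minimise $S_n$ over $\mathcal B$. This is a minimax moment estimator of the kind studied by Dikkala et al. (2020).

We correct the weighted mean by a balancing step, in the spirit of Hirshberg and Wager (2021). Put $H_{\beta,c}=W_\beta-c(x)R_\beta$, and let $\hat c$ minimise
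$$\mathbb P_nH_{\hat\beta,c}^2+n^{1/8}\sup_{u\in\mathcal L,\ \|u\|_\alpha\le1}\Big|\mathbb P_n\,\delta\{y-c(x)\}\nabla w\{y;\hat\beta(x)\}^\top u(x)\Big| \tag{7}$$
over $\|c\|_\alpha\le M'$. The estimator is $\hat\mu=\mathbb P_nH_{\hat\beta,\hat c}$.

We also invert the moment conditions, as in the Anderson–Rubin method. For $t_n>0$, let
$$I_n=\{\mu:\ S_n(\beta)\le t_n\text{ and }|\mathbb P_nW_\beta-\mu|\le t_n\text{ for some }\beta\in\mathcal B\}.$$

**Theorem 5.** *Let $0<\zeta<1$. There is a constant $C_\zeta$, depending only on $\zeta$, $d$, $q$, $\alpha$, $\gamma$, $M$, $F$ and the bounds on $y$ and $T$, such that the following hold with $t_n=C_\zeta n^{-1/2}$.*

*(a) $P(\mu_0\in I_n)\ge1-\zeta$ for every $n$, whether or not the model is identified.*

*(b) Suppose that $p$ identifies (4) and that (C2) and (C3) hold. Then there is a constant $C$ such that $I_n$ has diameter at most $Cn^{-1/2}$ with probability at least $1-\zeta$. If $M'$ is sufficiently large, then $\sqrt n(\hat\mu-\mu_0)\to N(0,\sigma^2)$, and the sample variance of $H_{\hat\beta,\hat c}$ is consistent for $\sigma^2$.*

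Neither procedure fits an outcome model. Unlike nonparametric estimation with a shadow variable and a continuous outcome, they need no assumption on a degree of ill-posedness. By part (a), the user of $I_n$ need not know whether the respondents' distribution is exceptional.

## 4 Discussion

Among hierarchical response models with continuous covariates, identification almost everywhere is decided by whether the interaction among all covariates is omitted. The exclusion of a variable, a parametric covariate effect, the logistic link and additivity in the outcome can all be dispensed with.

The omission is still an assumption. It cannot be verified from the data, because an unrestricted ignorable mechanism reproduces any observed law. Theorems 1 and 2 also leave exceptional distributions, near which the data may be weakly informative.

We have not determined the smallest polynomial degree that suffices in Theorem 1, or whether the condition $s<r$ in Theorem 2 can be relaxed. The estimation results assume a known link and a finite basis $T$. The optimisation problem for $\hat\beta$ is not convex in general, and $I_n$ is conservative. Efficiency, computation and numerical performance are left for future work.

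## Supplementary Material

### A Technical proofs

#### A.1 Preliminary lemmas

A $J$-grid has nodes $z_{jk}$, $j\in[d]$, $k\in[J]$, which are distinct for each $j$. Its points are $z^i=(z_{1i_1},\dots,z_{di_d})$, $i\in[J]^d$. We measure sets of grids by Lebesgue measure on $z\in[0,1]^{Jd}$.

The restriction of $L_0$ to any $J$-grid is the space $L_J$ of arrays on $[J]^d$ that are sums of arrays omitting one index. The analysis-of-variance decomposition gives
$$\dim L_J=J^d-(J-1)^d<dJ^{d-1}. \tag{8}$$

**Lemma 1.** *If $E\subset[0,1]^d$ has measure $|E|>0$, then the $J$-grids contained in $E$ have measure at least $|E|^{J^d}$.*

*Proof.* By Jensen's inequality, the integral of $\prod_k1_E(z_{1k},x_{-1})$ over all its arguments is at least $|E|^J$. Repeat this step for the other coordinates. ∎

**Lemma 2.** *Let $V\subset\mathbb R^m$. For $i\in[N]$, let $D_i(t,v)$ be analytic in $t\in\Theta$ and not identically zero in $t$, for each $v\in V$. Suppose every $\partial_t^kD_i$, $k\ge0$, is locally Lipschitz on $\Theta\times V$. Then*
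$$\{(v,t_1,\dots,t_N):D_i(t_i,v)=0\text{ for all }i\}$$
*is covered by countably many graphs of Lipschitz maps from subsets of $V$ to $\mathbb R^N$. If $m<N$, its projection on $\mathbb R^N$ is null.*

*Proof.* Each zero of $D_i$ lies in $Z_k=\{\partial_t^kD_i=0\ne\partial_t^{k+1}D_i\}$ for some $k\ge0$. Each point of $Z_k$ has a product neighbourhood on which $|\partial_t^{k+1}D_i|\ge c>0$ and $\partial_t^kD_i$ is $C$-Lipschitz. Two points $(t,v)$ and $(t',v')$ of $Z_k$ in this neighbourhood satisfy
$$c|t-t'|\le|\partial_t^kD_i(t,v)-\partial_t^kD_i(t',v)|=|\partial_t^kD_i(t',v')-\partial_t^kD_i(t',v)|\le C|v-v'| .$$
Countably many such neighbourhoods cover $Z_k$. Combining the resulting graphs over $i$ proves the first claim. The second holds because a Lipschitz image of a subset of $\mathbb R^m$ is null in $\mathbb R^N$. ∎

The next lemma is a standard supermodularity argument.

**Lemma 3.** *Let $\mathcal V$ be a linear space of $\mathbb R^q$-valued functions on a set of $N$ points, invariant under a transitive group of permutations. Let $\mathcal V_U$ consist of the members that vanish outside $U$. Then $\dim\mathcal V_U\le|U|\dim\mathcal V/N$.*

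*Proof.* Put $\psi(U)=\dim\mathcal V_U-|U|\dim\mathcal V/N$. Since $\mathcal V_U+\mathcal V_{U'}\subset\mathcal V_{U\cup U'}$ and $\mathcal V_U\cap\mathcal V_{U'}=\mathcal V_{U\cap U'}$,
$$\psi(U)+\psi(U')\le\psi(U\cup U')+\psi(U\cap U').$$
Hence the union of all maximisers of $\psi$ is a maximiser. This union is invariant, so it is empty or the whole set. In both cases $\psi$ vanishes on it. ∎

#### A.2 Proof of Theorem 1

(a) For $b\ne\tilde b$ in $B$, define
$$D_x(t;b,\tilde b)=\int e^{ty}\{w(y;b)-w(y;\tilde b)\}\,p_0(y\mid x)\,d\nu(y). \tag{9}$$
By (C1), this is analytic in $t$, and its $t$-derivatives are locally Lipschitz in $(t,b,\tilde b)$. If it vanished for all $t$, uniqueness of Laplace transforms would give $w(\cdot;b)=w(\cdot;\tilde b)$ almost surely. This contradicts the strict monotonicity of $F$ and the linear independence of the $T_l$.

Take $J=2qd$. Call a $J$-grid *bad for $\kappa$* if there are arrays $b,\tilde b\in L_J^q$ with values in $B$ such that, for every $i$,
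$$b(i)\ne\tilde b(i),\qquad D_{z^i}\{\theta_\kappa(z^i);b(i),\tilde b(i)\}=0 .$$
Fix the grid. By (8), the pair $(b,\tilde b)$ ranges over a space of dimension $2q\dim L_J<J^d$. By Lemma 2, badness confines the vector $(\theta_\kappa(z^i))_i$ to a null subset of $\mathbb R^{J^d}$. Tensor-product interpolation shows that $\kappa\mapsto(\theta_\kappa(z^i))_i$ is a linear surjection. So the grid is bad only for a null set of $\kappa$.

The set of bad pairs $(\kappa,z)$ is a projection of a Borel set and is therefore Lebesgue measurable. By Fubini's theorem, for almost every $\kappa$, almost no grid is bad.

Fix such a $\kappa$, and suppose $\beta,\tilde\beta\in\mathcal L\subset L_0^q$ satisfy (2) but differ on a set of positive measure. Then
$$E=\{x:\beta(x)\ne\tilde\beta(x),\ D_x\{\theta_\kappa(x);\beta(x),\tilde\beta(x)\}=0\}$$
has positive measure. Every grid contained in $E$ is bad, which contradicts Lemma 1.

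(b) Given $\beta$, choose a constant $b^*\in B'$ that differs from $(\beta_2,\dots,\beta_q)$ on a set of positive measure. For each $x$, the map
$$b_1\mapsto\int w\{y;(b_1,b^*)\}\,p_\theta(y\mid x)\,d\nu(y)$$
is continuous and strictly decreasing from $\infty$ to $1$. It therefore equals $\int w\{y;\beta(x)\}p_\theta(y\mid x)\,d\nu(y)$ at a unique point $\tilde\beta_1(x)$, which is measurable in $x$. Since $[d]\in\mathcal A_1$, the function $\tilde\beta=(\tilde\beta_1,b^*)$ belongs to $\mathcal L$. It defines a different mechanism and satisfies (2). ∎

#### A.3 Proof of Theorem 2

*Step 1: reduction to bounded classes.* For $\pi,\tilde\pi\in\mathcal P_r$, put
$$D(x,t)=\int e^{ty}(1/\pi-1/\tilde\pi)\,p_0(y\mid x)\,d\nu(y).$$
Suppose the two mechanisms satisfy (2) but differ with positive probability. On a set of $x$ of positive measure, $D(x,\cdot)$ is then a nonzero entire function vanishing at $\theta(x)$. Hence there are integers $k\ge0$ and $M_1,M_2\ge1$, and a set $E$ with $|E|\ge2/M_1$, such that:

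1. for $x\in E$, all $g_j(x_{-j},\cdot)$ and $\tilde g_j(x_{-j},\cdot)$ have $C^r$ norm at most $M_1$;
2. for $x\in E$, $\partial_t^kD\{x,\theta(x)\}=0$ and $|\partial_t^{k+1}D\{x,\theta(x)\}|\ge1/M_1$;
3. $1/F$ and $1/\tilde F$ have $C^r$ norm at most $M_2$ on $[-dM_1,dM_1]$.

It suffices to show that, for fixed $(k,M_1,M_2)$, the probability that such a pair exists is zero. Constants below do not depend on $m$, $\tau$ or the pair.

*Step 2: lattices.* Put $J=2^m$ and $\varepsilon=J^{-s}/m$. For $\tau\in[0,1]^d$, let
$$\Lambda_\tau=\{(i+\tau)/J:i\in\{0,\dots,J-1\}^d\}.$$
The fraction of $\Lambda_\tau$ that lies in $E$ has average $|E|$ over $\tau$. It is therefore at least $1/M_1$ on a set of $\tau$ of measure at least $1/M_1$. Choose $c>0$ with $|\{\tau\in[0,1]^d:\phi(\tau)<c\}|\le1/(2M_1)$. For every $m$, the shifts satisfying
$$\phi(\tau)\ge c,\qquad|\Lambda_\tau\cap E|\ge J^d/M_1 \tag{10}$$
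then have measure at least $1/(2M_1)$.

*Step 3: discretisation.* The two $C^r$ balls in items 1 and 3 contain uniform $\varepsilon$-nets of log-cardinality $O(\varepsilon^{-1/r})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). A *code* selects a net element for each of the two reciprocal links and for each of the $2dJ^{d-1}$ functions $g_j(x_{-j},\cdot)$, $\tilde g_j(x_{-j},\cdot)$ with $x\in\Lambda_\tau$. Since $s<r$, the number of codes is
$$\exp\{O(J^{d-1+s/r}m^{1/r})\}=\exp\{o(J^d)\}.$$

Each code defines a function $D^*(x,t)$ on $\Lambda_\tau$ in the same way as $D$. Because $y\in[0,1]$, its $t$-derivatives are uniformly bounded on the bounded range of (5). The reciprocal links are Lipschitz. So for the pair in Step 1, some code satisfies $|\partial_t^lD^*-\partial_t^lD|\le C\varepsilon$ on this range, for $l=k,k+1$ and $x\in\Lambda_\tau\cap E$.

Call $x\in\Lambda_\tau$ a *hit* for a code if
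$$|\partial_t^kD^*\{x,\theta(x)\}|\le C\varepsilon,\qquad|\partial_t^{k+1}D^*\{x,\theta(x)\}|\ge1/(2M_1).$$
Let $A_{m,\tau}$ be the event that $\phi(\tau)\ge c$ and some code has at least $J^d/M_1$ hits. For large $m$, (10) implies $A_{m,\tau}$.

*Step 4: probability bound.* Fix a code and a shift $\tau$ with $\phi(\tau)\ge c$. Condition on all coefficients in (5) except those of level $m$. The values $\theta(x)$, $x\in\Lambda_\tau$, are then independent, each uniform on an interval of length $2J^{-s}\phi(\tau)$.

For large $m$, if such an interval contains a value that produces a hit, then $|\partial_t^{k+1}D^*|\ge1/(4M_1)$ throughout the interval. The values producing a hit thus lie in a subinterval of length at most $8M_1C\varepsilon$. Each point is therefore a hit with probability at most $C'/m$. Summing over codes and over subsets of the lattice gives
$$\sup_\tau P(A_{m,\tau})\le e^{o(J^d)}\,2^{J^d}\,(C'/m)^{J^d/M_1}\to0 .$$
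By Fubini's theorem and Markov's inequality, the probability that $A_{m,\tau}$ occurs on a set of $\tau$ of measure at least $1/(2M_1)$ tends to zero. A pair as in Step 1 forces this to happen for all large $m$, which has probability zero. ∎

#### A.4 Proofs of Theorem 3 and Corollary 1

We use the theorem of Borel (1897): if $G_1,\dots,G_m$ are entire on $\mathbb C$ and no difference $G_k-G_l$, $k\ne l$, is constant, then the functions $e^{G_k}$ are linearly independent. The same holds in several variables, by restriction to a complex line on which all the differences remain nonconstant.

Call a function $A$ *reducible* if there are finitely many functions $f_1,\dots,f_N$, each omitting at least one coordinate, such that $A(x)$ is algebraic over $\mathbb Q(f_1(x),\dots,f_N(x))$ for every $x$. Constants, members of $L_0$ and exponentials of members of $L_0$ are reducible. So are sums and products of reducible functions.

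**Lemma 4.** *Let $\theta_0,\dots,\theta_K$ be entire and satisfy (6), and let $A_0,\dots,A_K$ be reducible. If $\sum_yA_ye^{\theta_y}=0$ almost everywhere, then every $A_y$ vanishes almost everywhere.*

*Proof.* Put $\theta_y^*(x)=\int_0^{x_1}\cdots\int_0^{x_d}\mathcal D\theta_y$. Then $\theta_y-\theta_y^*\in L_0$, so we may absorb $\exp(\theta_y-\theta_y^*)$ into $A_y$ and assume $\theta_y=\theta_y^*$.

The additive group generated by the $\theta_y$ is finitely generated and torsion-free. It therefore has a $\mathbb Z$-basis $Q_1,\dots,Q_\rho$, and $\rho\ge1$ by (6). The operator $\mathcal D$ is injective on this group, so the $\mathcal DQ_l$ are linearly independent over $\mathbb Z$. By (6), the $e^{\theta_y}$ are distinct Laurent monomials in $t_l=e^{Q_l}$.

We claim that for every $J$ and almost every $J$-grid, the $\rho J^d$ numbers $t_l(z^i)$ are algebraically independent over $\mathbb Q$. A nonzero integer polynomial in these numbers is a linear combination of exponentials of entire functions of $z$. Any two of the exponents differ by $\sum_{l,i}n_{li}Q_l(z^i)$, where the integers $n_{li}$ are not all zero. Choose $i$ with some $n_{li}\neq0$, and differentiate in $z_{1i_1},\dots,z_{di_d}$. The terms from all other grid points disappear, leaving
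$$\sum_ln_{li}\,\mathcal DQ_l(z^i)\not\equiv0 .$$
The differences are thus nonconstant. By Borel's theorem, the polynomial is a nonzero entire function of $z$, and its real zero set is null. There are countably many integer polynomials, which proves the claim.

Now suppose that, on a set $E$ of positive measure, $\sum_yA_ye^{\theta_y}=0$ while some $A_y$ is nonzero. Let $f_1,\dots,f_N$ serve for all the $A_y$, and take $J>N$. By Lemma 1 and the claim, there is a $J$-grid in $E$ on which the $t_l(z^i)$ are algebraically independent.

Each $f_k$ takes at most $J^{d-1}$ values on this grid. Hence the field $\mathbb K$ generated by all the $A_y(z^i)$ has transcendence degree at most $NJ^{d-1}$ over $\mathbb Q$. At each grid point, $(t_1(z^i),\dots,t_\rho(z^i))$ is a zero of a nonzero Laurent polynomial over $\mathbb K$. Adjoining it raises the transcendence degree by at most $\rho-1$. Therefore
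$$\rho J^d\le NJ^{d-1}+(\rho-1)J^d ,$$
which contradicts $J>N$. ∎

*Proof of Theorem 3.* Equation (2) reads $\sum_yA_ye^{\theta_y}=0$ with $A_y=1/\pi(\cdot,y)-1/\tilde\pi(\cdot,y)$. For the logistic link, $A_y$ is a difference of exponentials of members of $L_0$, so it is reducible. It is also reducible for a robit link with even degrees of freedom, because that distribution function is algebraic. Lemma 4 gives sufficiency.

Conversely, suppose $\psi=\theta_y-\theta_{y'}$ satisfies $\mathcal D\psi\equiv0$ for some $y\ne y'$. Then $\psi\in L_0$. Let the nonresponse odds at $(y,y')$ be $(1,2e^\psi)$ for one mechanism and $(2,e^\psi)$ for another, and let both have odds one at the remaining categories. Both mechanisms have the form (1). They satisfy (2) because $p(y'\mid x)e^{\psi(x)}=p(y\mid x)$. ∎

*Proof of Corollary 1.* Equation (2) states that $e^{-h}E(e^{-by}\mid x,\delta=1)$ is the same for $(h,b)$ and $(\tilde h,\tilde b)$. For the Poisson, the gamma with shape $k$ and the normal with variance $\sigma^2$, this becomes, respectively,
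$$(\tilde h-h)+(e^{-b}-e^{-\tilde b})\,e^\theta=0,$$
$$(e^{h/k}-e^{\tilde h/k})+k^{-1}(be^{h/k}-\tilde be^{\tilde h/k})\,e^\theta=0,$$
$$\{\tilde h-h+\sigma^2(b^2-\tilde b^2)/2\}+(\tilde b-b)\,e^\theta=0 .$$
By Lemma 4 with exponents $0$ and $\theta$, both coefficients vanish in each equation. Hence $(h,b)=(\tilde h,\tilde b)$ almost everywhere. ∎

#### A.5 Proof of Theorem 4

The space $\mathcal L$ is invariant under permutations of the levels of each covariate, and these act transitively on the cells. So Lemma 3 applies to $\mathcal L$.

(a) Suppose $\beta_0+u$ is equivalent to $\beta_0$, and let $U\ne\emptyset$ be the set of cells where $u\ne0$. Then $u\in\mathcal L_U$, and $\dim\mathcal L_U<|U|$ by Lemma 3. Apply Lemma 2 to the functions $D_x\{t;\beta_0(x)+u(x),\beta_0(x)\}$, $x\in U$, defined in (9). It confines $(\theta(x))_{x\in U}$ to a null set. There are finitely many sets $U$.

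(b) Let $\Gamma(\beta)$ be the vector with entries $\int w\{y;\beta(x)\}p_\theta(y\mid x)\,d\nu(y)$. This map is continuously differentiable. Suppose its Jacobian at $\beta_0$ has a null vector $u$ with support $U\ne\emptyset$. Scaling one of the finitely many coordinates of $u$ to one leaves at most $\dim\mathcal L_U-1<|U|$ free parameters. For $x\in U$, the function
$$t\mapsto\int e^{ty}\,\nabla w\{y;\beta_0(x)\}^\top u(x)\,p_0(y\mid x)\,d\nu(y) \tag{11}$$
vanishes at $\theta(x)$. It is not identically zero, because $\nabla w=-(F'/F^2)T$. By Lemma 2, $\theta$ lies in a null set. For all other $\theta$, the Jacobian is injective, and so $\Gamma$ is injective near $\beta_0$.

(c) The rank of the Jacobian of $\Gamma$ is at most $N<\dim\mathcal L$, and it is locally constant on an open dense set. By the constant rank theorem, the level sets of $\Gamma$ have positive dimension there. ∎

#### A.6 Proof of Proposition 1

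It suffices to treat $\mathcal L=L_0^q$. Take $J=2qd$. On each axis, fix two disjoint sets of $J-1$ nodes. For any $x$, we can select on each axis a set that avoids $x_j$, and adding $x_j$ to it gives a $J$-grid $G(x)$ through $x$. There are $2^d$ selections. Fix one, and consider the points $x$ for which it is available.

Suppose the rank condition fails on $G(x)$. Then some nonzero $u\in\mathcal V=L_J^q$, with support $U$, makes (11) vanish at $t=\theta_\kappa(z^i)$ for each point $z^i$ of $G(x)$ with $i\in U$.

We first show that $|U|\ge J$. Relabel the indices so that $(1,\dots,1)\in U$. For $k=2,\dots,J$, the alternating sum of $u$ over the box $\{1,k\}^d$ is zero, so this box contains another point of $U$. These boxes meet only at $(1,\dots,1)$, which proves the bound.

Next, Lemma 3 and (8) give $\dim\mathcal V_U<|U|/2$. Scale one coordinate of $u$ to one. Then $v=(x,u)$ ranges over a set of dimension at most
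$$m=d+\dim\mathcal V_U-1<|U|,$$
where we used $d-1\le J/2\le|U|/2$. By Lemma 2, the vector $(\theta_\kappa(z^i))_{i\in U}$ equals one of countably many Lipschitz functions of $v$.

After a change of basis, write $\kappa=(\kappa',\kappa'')$, where $\kappa'$ holds the $J^d$ polynomial coefficients. By interpolation, $\kappa'$ is a locally Lipschitz function of $x$, of $\kappa''$ and of the values of $\theta_\kappa$ on $G(x)$. The exceptional $\kappa$ therefore lie in countably many Lipschitz images of sets of dimension at most $m+(\dim\kappa-|U|)<\dim\kappa$. They form a null set. ∎

#### A.7 Proof of Theorem 5

**Lemma 5.** *Under (C2) and (C3), there is a linear map $\mathcal K$ from $\mathbb R^q$-valued to real functions, bounded in the uniform norm and in each of $\|\cdot\|_\gamma$ and $\|\cdot\|_\alpha$, such that*
$$\int(\mathcal K\varphi)\,a^\top u\,dx=\int\varphi^\top u\,dx$$
*for all continuous $\varphi$ and all continuous $u\in\mathcal L$.*

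*Proof.* By (C2), $\|a\|_\alpha<\infty$. Fix $x^\circ$ and a grid through it as in (C3). Write the nodes of a nearby grid as $(x,\bar z)$, where $x$ holds the first node on each axis and is close to $x^\circ$.

The matrix of the map $u|_G\mapsto(a(z^i)^\top u(z^i))_i$ has full column rank near the chosen grid. Its least-squares left inverse is $\alpha$-Hölder in the nodes. Hence, on a neighbourhood of the chosen grid,
$$u(x)=\sum_i\lambda_i(x,\bar z)\,a(z^i)^\top u(z^i)\qquad\text{for all }u\in\mathcal L, \tag{12}$$
with $\alpha$-Hölder vector-valued functions $\lambda_i$.

By compactness, finitely many such neighbourhoods cover the cube in the variable $x$. Take a smooth partition of unity $\{\chi\}$ subordinate to this cover. For each neighbourhood, take a smooth probability density $\omega(\bar z)$ supported within it.

Multiply (12) by $\chi(x)\omega(\bar z)\varphi(x)^\top$ and integrate over all nodes. In the $i$th term, first integrate $\chi\,\omega\,\varphi^\top\lambda_i$ over the nodes that are not coordinates of $z^i$. This leaves a function of $z^i$, which multiplies $a(z^i)^\top u(z^i)$. Define $\mathcal K\varphi$ as the sum of these functions over $i$ and over the partition. The identity follows. Multiplication by a fixed $\alpha$-Hölder function and integration over some coordinates are bounded in all three norms. ∎

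Put $S(\beta)=\sup_{\|f\|_\gamma\le1}|Ef(x)R_\beta|$, $\mu(\beta)=EW_\beta$ and
$$\ell(x)=\int y\,\nabla w\{y;\beta_0(x)\}\,g(x,y)\,d\nu(y).$$
Under (C2), $\|\ell\|_\alpha<\infty$. Note that $E(R_{\beta_0}\mid x)=0$ and $\mu(\beta_0)=\mu_0$. With $u=\beta-\beta_0$, Taylor's theorem gives, uniformly over $\mathcal B$,
$$Ef R_\beta=\int f\,a^\top u+O(\|f\|_\infty\|u\|_{L^2}^2),\qquad\mu(\beta)-\mu_0=\int\ell^\top u+O(\|u\|_{L^2}^2). \tag{13}$$
The set $\mathcal B$ is compact in $\|\cdot\|_\gamma$. Indeed, Hölder balls of order $\alpha$ are compact in this norm, and $\mathcal L$ is closed under pointwise limits, being defined by the vanishing of certain mixed differences.

**Lemma 6.** *Under the assumptions of Theorem 5(b), there is a constant $C$ such that, for all $\beta\in\mathcal B$,*
$$\|u\|_{L^2}^2\le C\|u\|_\gamma S(\beta),\qquad|\mu(\beta)-\mu_0|\le CS(\beta).$$

*Proof.* Taking $f=\mathcal Ku$ in (13) gives
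$$\|u\|_{L^2}^2\le C_1\|u\|_\gamma S(\beta)+C_1\|u\|_\infty\|u\|_{L^2}^2 .$$
This proves the first inequality when $\|u\|_\infty\le1/(2C_1)$. On the compact set where $\|u\|_\infty\ge1/(2C_1)$, the continuous function $S$ is positive, because $S(\beta)=0$ implies (2). It is therefore bounded below on that set, and the first inequality holds there as well.

Taking $f=\mathcal K\ell$ in (13) gives $\mu(\beta)-\mu_0=E(\mathcal K\ell)R_\beta+O(\|u\|_{L^2}^2)$. The second inequality follows from the first. ∎

*Coverage and length.* Let $\Delta_n$ be the supremum of $|\mathbb P_nh-Eh|$ over all functions $h=fR_\beta$ and $h=W_\beta$ with $\|f\|_\gamma\le1$ and $\beta\in\mathcal B$. This class is uniformly bounded, and its entropy in the uniform norm is $O(\varepsilon^{-d/\gamma})$ with $d/\gamma<2$. Hence it is Donsker, and $E\Delta_n\le Cn^{-1/2}$ uniformly over distributions (van der Vaart and Wellner, 1996, Theorems 2.5.6, 2.7.1 and 2.14.2). The same applies to the other classes used below.

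By Markov's inequality, there is a constant $C_\zeta$ such that $\Delta_n\le t_n$ with probability at least $1-\zeta$. On this event, $\beta_0$ witnesses $\mu_0\in I_n$, which proves (a). On the same event, any $\mu\in I_n$ has a witness $\beta$ with $S(\beta)\le2t_n$ and $|\mu-\mu(\beta)|\le2t_n$. Lemma 6 then bounds the diameter of $I_n$.

*Convergence of $\hat\beta$.* Since $S_n(\hat\beta)\le S_n(\beta_0)\le\Delta_n$, we have $S(\hat\beta)\le2\Delta_n=O_p(n^{-1/2})$. Put $\hat u=\hat\beta-\beta_0$. Lemma 6 gives $\|\hat u\|_{L^2}=o_p(1)$, and compactness then gives $\|\hat u\|_\gamma=o_p(1)$. A second application of Lemma 6 yields
$$\|\hat u\|_{L^2}^2=o_p(n^{-1/2}). \tag{14}$$

*Convergence of $\hat c$.* Let $M'\ge\|\mathcal K\ell\|_\alpha$, and define
$$V(c)=EH_{\beta_0,c}^2,\qquad Q(c)=\sup_{u\in\mathcal L,\ \|u\|_\alpha\le1}\Big|\int(\ell-ca)^\top u\Big| .$$
The set $\{c:\|c\|_\alpha\le M',\ Q(c)=0\}$ is convex and compact in $\|\cdot\|_\gamma$, and it contains $\mathcal K\ell$. The function $V$ is strictly convex, because $E(R_{\beta_0}^2\mid x)=E(1/\pi-1\mid x)>0$. So $V$ has a unique minimiser $c_*$ on this set.

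Uniformly over $\|c\|_\alpha\le M'$, the first term of (7) is $V(c)+o_p(1)$. By (14), the supremum in (7) is $Q(c)+o_p(n^{-1/4})$, again uniformly. Comparing $\hat c$ with $c_*$ gives
$$V(\hat c)+n^{1/8}Q(\hat c)\le V(c_*)+o_p(1).$$
Compactness and uniqueness now imply $\|\hat c-c_*\|_\gamma=o_p(1)$.

*Asymptotic normality.* Write $Ph$ for the expectation over a new observation. Then
$$PH_{\hat\beta,\hat c}-\mu_0=\{\mu(\hat\beta)-\mu_0-Pc_*R_{\hat\beta}\}-P(\hat c-c_*)R_{\hat\beta}.$$
By (13) and $Q(c_*)=0$, the term in braces is $O(\|\hat u\|_{L^2}^2)=o_p(n^{-1/2})$. The last term is at most $\|\hat c-c_*\|_\gamma S(\hat\beta)=o_p(n^{-1/2})$ in absolute value.

The functions $H_{\beta,c}$ form a bounded Donsker class, and $H_{\hat\beta,\hat c}\to H_{\beta_0,c_*}$ uniformly, in probability. Asymptotic equicontinuity gives
$$\hat\mu-\mu_0=(\mathbb P_n-P)H_{\beta_0,c_*}+o_p(n^{-1/2}).$$
The central limit theorem proves normality with $\sigma^2=\operatorname{var}(H_{\beta_0,c_*})$. The same uniform convergence shows that the sample variance is consistent. ∎
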